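\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\eps{\varepsilon}
\def\bangle#1{\langle #1 \rangle}
\def\vol{\operatorname{vol}}
\def\rk{\operatorname{rk}}
\def\supp{\operatorname{supp}}
\def\lct{\operatorname{lct}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Sharp bounds for Fano varieties of complexity one]%
{Sharp bounds for Fano varieties \\ with a torus action of complexity one}
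\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest anticanonical degree of a $1/q$-log canonical
Fano variety of given dimension with a torus action of complexity one.
For canonical singularities and dimension $n\ge4$ it equals
$2(s_n-1)^2$, where $s_n$ is the $n$-th Sylvester number, and exactly
one variety attains it. We also prove for these varieties the lower
bound on the $\alpha$-invariant predicted by Ambro. Neither the Picard
number nor the Gorenstein index is restricted.
\end{abstract}

\maketitle

\section{Introduction}

Our topic is the effective boundedness of Fano varieties, that is,
of normal projective varieties $X$ such that $-K_X$ is $\QQ$-Cartier
and ample. The ground field $\KK$ is algebraically closed and has
characteristic zero.

One calls $X$ \emph{$\eps$-lc} if every prime divisor over $X$ has
log discrepancy at least $\eps$; thus $1$-lc means canonical.
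By Birkar's theorem~\cite{Bi}, the $\eps$-lc Fano varieties of
dimension $n$ form a bounded family. For their classification one
would like to know how large the degree $(-K_X)^n$ and how small the
invariant
$$
\alpha(X) \ := \ \inf\{\lct(X,D); \ 0\le D\sim_\QQ -K_X\}
$$
can be. The maximal degree is known for surfaces~\cite{Ji} and for
canonical threefolds~\cite{JZZ}; see~\cite{BY} for Gorenstein
fourfolds of Picard number one. In arbitrary dimension, Bie, Du and
Yu~\cite{BDY} found its order of growth in $1/\eps$, up to an
unspecified factor depending on $n$.

For toric varieties there are exact answers. Fix an integer $q\ge1$
and set, for the whole article,
$$
\eps := 1/q, \qquad u_1 := q, \qquad u_{k+1} := u_k(u_k+1),
\qquad V_n := 2u_n^2/q^{n+1}.
$$
If $q=1$, then $s_k=u_k+1$ is Sylvester's sequence $2,3,7,43,\ldots$.
An $\eps$-lc toric Fano variety of dimension $n\ge3$ has degree at most
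$V_n$. For $q=1$ this is due to Kasprzyk~\cite{Ka} in dimension three,
to Averkov, Kr\"umpelmann and Nill~\cite{AKN} in Picard number one
and to Balletti, Kasprzyk and Nill~\cite{BKN} in general; for $q\ge2$
it is due to Zou~\cite{Zo}. Ambro~\cite{Am} proved
$\alpha(X)\ge q/u_{n+1}$ for toric $X$. The authors
of~\cite{Am,AKN,BKN} suggest that such bounds persist beyond toric
geometry. The toric degree bound is obtained in three steps:
\begin{enumerate}
\item
Minkowski's theorem yields inequalities for the barycentric
coordinates of the origin in a lattice simplex;
\item
these inequalities bound the degree in Picard number one;
\item
any other Fano polytope is shrunk to a minimal one, which is then
decomposed into simplices.
\end{enumerate}

We consider varieties of \emph{complexity one}: a torus of dimension
$n-1$ acts effectively. This includes the toric case.
Bechtold, Hausen, Huggenberger and Nicolussi~\cite{BeHaHuNi} showed
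that here the \emph{anticanonical complex} takes over the role of the
Fano polytope. They and Nicolussi~\cite{Ni} used it to classify
terminal $\QQ$-factorial threefolds that have Picard number one or,
more generally, are combinatorially minimal. In higher dimension,
Herppich~\cite{He} gave effective bounds for Picard number one in terms
of the Picard index. Our first result solves the degree problem in
complexity one.

\begin{theorem}
\label{thm:degree}
Let $X$ be a $1/q$-lc Fano variety of dimension $n$ with a torus action
of complexity one, where $n\ge3$ and $(n,q)\ne(3,1)$. Then
$$
(-K_X)^n \ \le \ \frac{2u_n^2}{q^{n+1}},
$$
with equality if and only if
$X\cong\PP\bigl(1,1,\frac{2u_n}{1+u_1},\ldots,\frac{2u_n}{1+u_{n-1}}\bigr)$.
\end{theorem}

For canonical fourfolds and fivefolds the bounds are $3528$ and
$6\,523\,272$. The omitted cases are covered by~\cite{Ji,JZZ}.
Our second result confirms Ambro's prediction for Fano varieties of
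complexity one.

\begin{theorem}
\label{thm:alpha}
Let $X$ be a $1/q$-lc Fano variety of dimension $n$ with a torus action
of complexity one. Then $\alpha(X)\ge q/u_{n+1}$ holds.
For $q=1$ this is optimal in every dimension.
\end{theorem}

The degree bound extends to varieties of Fano type, and the boundary
need not be invariant.

\begin{corollary}
\label{cor:pairs}
Let $n,q$ be as in Theorem~\ref{thm:degree} and let $X$ be a normal
projective variety of dimension $n$ with a torus action of complexity
one. If there is a $\QQ$-divisor $\Delta\ge0$ such that $(X,\Delta)$ is
$1/q$-lc and $-(K_X+\Delta)$ is nef and big, then $\vol(-K_X)\le V_n$.
\end{corollary}

The main difficulty lies in step~(i). The anticanonical complex is not
a convex body: it consists of several leaves inside a tropical variety.
Every loss in Minkowski's inequality would be squared at each step of
the Sylvester recursion. We use three different convex bodies, and show
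that the loss of a suitably chosen one is offset by a gain in a
majorization inequality. The outcome is Theorem~\ref{thm:hollow}, a
lattice point theorem with exactly the toric constants. The matrix in
our application of Minkowski's theorem is that of Averkov~\cite{Av} and
Ambro~\cite{Am}, and the induction by majorization goes back to
Soundararajan~\cite{So}. In steps~(ii) and~(iii) we follow the plan
of~\cite{AKN,BKN,Zo}, with minimal polytopes replaced by the
combinatorially minimal data of~\cite{Ni}. No toric bound is assumed,
and no computer calculation is needed.

Section~\ref{sec:data} translates the problem into defining data.
Section~\ref{sec:lattice} contains the lattice point theorem and the
proof of the inequality in Theorem~\ref{thm:alpha}.
Section~\ref{sec:rankone} treats divisor class groups of rank one, and
Section~\ref{sec:combmin} passes to arbitrary rank.
Section~\ref{sec:extremal} exhibits the extremal varieties and lists
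what is left open.

\tableofcontents

\section{Defining data in complexity one}
\label{sec:data}

We use a variant of the defining matrices of~\cite{HaSu,BeHaHuNi,Ni}.
For the sake of induction we allow arbitrary lattices and columns that
are not primitive.

\begin{construction}
A \emph{block system} is a finite set
$I=I_0\sqcup\ldots\sqcup I_r\sqcup I_\infty$, with $r\ge1$ and
non-empty \emph{blocks} $I_0,\ldots,I_r$, together with
\emph{exponents} $l_i\in\ZZ_{\ge1}$ for $i\notin I_\infty$.
It is \emph{platonic} if $1/l_{i_0}+\ldots+1/l_{i_r}>r-1$ holds for all
choices of $i_k\in I_k$. For $x\in\RR^I$ and $G\subseteq I$, let $x_G$
be the restriction of $x$ to $G$, extended by zero where needed, and set
$$
x(G) := \sum_{i\in G}x_i, \qquad\qquad
\mu_k(x) := \sum_{i\in I_k}l_ix_i \quad (0\le k\le r),
$$
$$
\kappa(x) := x(I)-(r-1)\min_k\mu_k(x), \qquad
\theta(x) := x(I)-(r-1)\max_k\mu_k(x).
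$$
We call $x$ \emph{tropical} if $\min_k\mu_k(x)$ is attained at least $r$
times, and \emph{cotropical} if $-x$ is tropical.
\end{construction}

\begin{construction}
\label{constr:datum}
Let $e_1,\ldots,e_r$ be the canonical basis of $\ZZ^r$ and
$e_0:=-e_1-\ldots-e_r$. A \emph{datum} $P$ of dimension $n$ consists of
a block system, \emph{columns}
$$
v_i=(l_ie_k,d_i)\quad(i\in I_k), \qquad\qquad
v_i=(0,d_i)\quad(i\in I_\infty)
$$
with $d_i\in\QQ^{n-1}$ that generate $\RR^{r+n-1}$ as a cone, and a
lattice $\Lambda\subseteq\ZZ^r\times\QQ^{n-1}$ containing the columns.
We write $Px:=\sum x_iv_i$. The \emph{rank} of $P$ is
$$
\delta \ := \ \dim\ker P \ = \ |I|-r-n+1 .
$$
A vector $x$ is tropical if and only if $Px=(he_k,w)$ for some $k$ and
some $h\ge0$. A \emph{relation} is a vector $0\ne b\ge0$ with $Pb=0$.
All $\mu_k(b)$ then have a common value $\nu=\nu(b)$. A relation is
\emph{normalized} if $\kappa(b)=1$, and \emph{extremal} if it spans an
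extremal ray of the cone of relations. In the latter case, every proper
subset of its support indexes linearly independent columns.

For $\xi\in\RR^{n-1}$ define
$$
\Phi_k(\xi) := \min_{i\in I_k}\frac{1+\bangle{\xi,d_i}}{l_i},
\qquad\qquad
\deg(\xi) := \sum_{k=0}^r\Phi_k(\xi)-(r-1).
$$
Let $\square$ be the polytope given by $\deg(\xi)\ge0$ and
$1+\bangle{\xi,d_i}\ge0$ for $i\in I_\infty$. Set
$$
\vol(P) \ := \ n!\,\det(\Lambda)\int_\square\deg(\xi)\,d\xi .
$$
This number is unchanged if we renumber the blocks, or if we apply to
the columns and to $\Lambda$ a rational linear automorphism preserving
the first $r$ coordinates.

Finally, on the affine space of all
$(t,\xi)\in\RR^{r+1}\times\RR^{n-1}$ with $t_0+\ldots+t_r=r-1$,
consider the functions
$$
\varphi_i := 1+\bangle{\xi,d_i}-l_it_k \quad (i\in I_k),
\qquad\qquad
\varphi_i := 1+\bangle{\xi,d_i} \quad (i\in I_\infty).
$$
The inequalities $\varphi_i\ge0$ define a polytope $\Pi$ that projects
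onto $\square$. For tropical $x$ with $Px=(he_k,w)$ and $h\ge0$ we have
\begin{equation}
\label{eq:pairing}
\sum_{i\in I}x_i\varphi_i(t,\xi) \ = \ \kappa(x)-ht_k+\bangle{\xi,w}.
\end{equation}
\end{construction}

\begin{definition}
A datum is \emph{$\eps$-lc} if every tropical $0\ne x\ge0$ satisfies
$\kappa(x)>0$, and even $\kappa(x)\ge\eps$ if
$Px\in\Lambda\setminus\{0\}$.
\end{definition}

The first condition forces the block system to be platonic. In
particular $\deg(0)>0$, so the concave function $\deg$ is positive on
the interior of $\square$.

\begin{construction}
\label{constr:XtoP}
Let $X$ be a log terminal Fano variety of dimension $n$ with an
effective action of a torus $T$ of dimension $n-1$. As $X$ is rationally
connected~\cite{Zh}, we have $\KK(X)^T=\KK(\PP^1)$, and $X$ is
equivariantly birational to $\PP^1\times T$. Up to integral multiples,
the invariant divisorial valuations are given by
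$$
f\chi^\xi \ \mapsto \ h\ord_a(f)+\bangle{\xi,w},
\qquad a\in\PP^1,\quad 0\ne(h,w)\in\ZZ_{\ge0}\times\ZZ^{n-1};
$$
see~\cite[\S16]{Ti}. Mark points $a_0,\ldots,a_r$, with $r\ge1$, such
that over every other point $X$ has exactly one invariant prime divisor,
given by $(h,w)=(1,0)$. Let $D_i$, $i\in I$, be the remaining invariant
prime divisors. Here $i\in I_k$ if $D_i$ is given by $(a_k,l_i,d_i)$ with
$l_i>0$, and $i\in I_\infty$ if it is given by $(h,w)=(0,d_i)$.
Take $\Lambda=\ZZ^{r+n-1}$. Since $X$ has only constant global functions,
this is a datum $P$. We identify $(he_k,w)\in\Lambda$ with the
valuation given by $(a_k,h,w)$.

We are free to mark a further point. A tropical vector $x$ then extends
by the entry $\min_k\mu_k(x)$, which changes neither $\kappa(x)$ nor the
valuation $Px$.
\end{construction}

\begin{remark}
\label{rem:facts}
Let $\eta$ be a rational $1$-form on $\PP^1$ and $\omega_T$ the invariant
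volume form of $T$. Along the prime divisor given by $(a,h,w)$, the form
$\chi^\xi\eta\wedge\omega_T$ has order
$h(\ord_a\eta+1)+\bangle{\xi,w}-1$. This leads to the following standard
facts; compare~\cite[Section~3]{PeSu}.
\begin{enumerate}
\item
The weight $\xi$ part of $\Gamma(X,-mK_X)$ vanishes unless
$\xi/m\in\square$, and then it equals
$$
\Gamma\Bigl(\PP^1,\,-mK_{\PP^1}+
\sum_k\lfloor m\Phi_k(\xi/m)-m\rfloor a_k\Bigr).
$$
Consequently $(-K_X)^n=\vol(P)$.
\item
The effective $\QQ$-divisors $D\sim_\QQ-K_X$ supported on the $D_i$ are
the divisors $D=\sum\varphi_i(t,\xi)D_i$ for rational $(t,\xi)\in\Pi$.
Writing $A_X$ for the log discrepancy, we have for $v=(he_k,w)$
$$
A_X(v)-v(D) \ = \ ht_k-\bangle{\xi,w}.
$$
\end{enumerate}
\end{remark}

\begin{proposition}
If $X$ is $\eps$-lc, then so is its datum $P$.
\end{proposition}

\begin{proof}
Let $0\ne x\ge0$ be tropical. Assume $v=Px\in\Lambda\setminus\{0\}$.
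By ampleness there is an invariant $0\le D\sim_\QQ-K_X$ with $v(D)=0$.
After marking more points, $D$ is supported on the $D_i$. Then
\eqref{eq:pairing} and Remark~\ref{rem:facts} give
$\kappa(x)\ge A_X(v)\ge\eps$.
If $Px=0$, choose instead a divisor $D$ whose support contains all the
given $D_i$; we obtain $\kappa(x)>0$. Hence $\kappa(x)>0$ holds for all
rational $x$. This suffices, because the non-negative tropical vectors
form finitely many rational cones on each of which $\kappa$ is linear.
\end{proof}

\begin{lemma}
\label{lem:reduce}
The following operations turn an $\eps$-lc datum into an $\eps$-lc datum
of the same dimension.
\begin{enumerate}
\item
Deleting a column, if the others still generate $\RR^{r+n-1}$ as a cone.
This does not decrease the volume.
\item
Deleting a block $\{i\}$ with $l_i=1$, if $r\ge2$.
This preserves volume and rank.
\end{enumerate}
\end{lemma}

\begin{proof}
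The first assertion is clear. In~(ii), we renumber the blocks and apply
a shear to achieve $v_i=(e_r,0)$, and then project along $v_i$.
As $\Phi_r=1$ and $v_i$ is primitive in $\Lambda$, the volume is
preserved. A tropical vector $x$ of the new datum extends by
$x_i:=\min_k\mu_k(x)$. This preserves $\kappa(x)$ and the property
that $Px$ is a non-zero lattice point.
\end{proof}

We call a datum \emph{combinatorially minimal} if~(i) is impossible and
\emph{irredundant} if~(ii) is impossible. By~\cite[Section~3]{Ni}, the
datum of $X$ is combinatorially minimal if and only if $X$ has no
contractible prime divisor.

\section{Lattice points on the tropical variety}
\label{sec:lattice}

In this Section we fix a platonic block system. The numbers
$p_k:=q/(1+u_k)$ and $z_k:=q/u_{k+1}$ satisfy
\begin{equation}
\label{eq:pz}
z_0=1,\qquad z_{k-1}=p_k+z_k\le2p_k,\qquad p_1\cdots p_k=q^kz_k .
\end{equation}
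For $G\subseteq I$, let $\pi(G)$ be the minimum of $r-1$ and the number
of blocks met by $G$. Set $\rk(G):=|G|-\pi(G)$; this is monotone in $G$.

\begin{definition}
A cotropical vector $b\ge0$ is \emph{hollow} if there is no cotropical
$0\ne m\in\ZZ^I$ with $\supp m\subseteq\supp b$, $\theta(m)\ge0$ and
$$
m_i \ < \ (\theta(m)+\eps)\,b_i \qquad\text{for all } i\in\supp b .
$$
\end{definition}

If $b$ is hollow, then so is every cotropical $b'$ with $0\le b'\le b$.
Hollow vectors arise as follows.

\begin{lemma}
\label{lem:hollow}
Let $b$ be a normalized relation of an $\eps$-lc datum and let
$0\le b'\le b$ be cotropical. If the columns indexed by $\supp b'$ are
linearly independent, then $b'$ is hollow.
\end{lemma}

\begin{proof}
Suppose that $m$ violates the definition. For some $0<\eps'<\eps$, the
tropical vector $x=(\theta(m)+\eps')b-m$ is non-negative. But
$Px=-Pm$ lies in $\Lambda\setminus\{0\}$ and $\kappa(x)=\eps'$.
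\end{proof}

\begin{theorem}
\label{thm:hollow}
If $b$ is hollow and $d=\rk(\supp b)$, then $\theta(b)\le1-z_d$ holds.
\end{theorem}

The proof is by induction on the size of the support. The induction
hypothesis enters through the next Lemma.

\begin{lemma}
\label{lem:sums}
Let $b\ge0$ and $G\subseteq\supp b$. Assume that
$\theta(b')\le1-z_{\rk G}$ holds for all cotropical $b'$ with
$0\le b'\le b_G$. Then
\begin{equation}
\label{eq:sums}
b(G) \ \le \ p_1+\ldots+p_{\rk G}+
\bigl(\text{sum of the $\pi(G)$ largest numbers $\mu_k(b_G)$}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $G$ meets at most $r-1$ blocks, take $b'=b_{G\cap I_\infty}$.
Otherwise let $\nu'$ be the $r$-th largest of the $\mu_k(b_G)$. Scale
down each of the $r-1$ largest blocks until its $\mu_k$ equals $\nu'$.
The result $b'$ is cotropical. In each scaled block the sum of the
entries drops by at most $\mu_k(b_G)-\nu'$. Now use
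$b'(I)=\theta(b')+(r-1)\nu'$.
\end{proof}

Given positive vectors $x,y$ of the same length, we say that $x$
\emph{dominates} $y$ if, for every $j$, the sum of the $j$ smallest
entries of $x$ is at least that of $y$. Then the function
$D(\tau)=\sum\min(x_i,\tau)-\sum\min(y_i,\tau)$ is non-negative.
For arbitrary $x,y$ one has
\begin{equation}
\label{eq:log}
\log\prod x_i-\log\prod y_i \ = \ \int_0^\infty D(\tau)\,\tau^{-2}\,d\tau .
\end{equation}
So domination implies $\prod x_i\ge\prod y_i$, with equality only if
$x$ and $y$ agree up to order.

In the next two Lemmas we assume $r\ge2$ and consider a cotropical
$b\ge0$ with $\nu:=\max_k\mu_k(b)>0$. Write $F:=\supp b$ and $d:=\rk F$,
so that $|F|=d+r-1$. Set
$$
\beta_k := \max(\nu/2,\ b_i;\ i\in I_k), \qquad
\omega_k := \beta_k/\nu, \qquad
N(b) := \nu^{1-r}\prod_{i\in F}b_i ,
$$
and number the blocks so that $\omega_0\ge\ldots\ge\omega_r$. A block
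contains at most one entry greater than $\nu/2$, and such an entry has
exponent one.

\begin{lemma}
\label{lem:gain}
Assume that $\theta(b)>1-z_d$ and that~\eqref{eq:sums} holds for all
$G\subsetneq F$.
\begin{enumerate}
\item
We have $\omega_0\cdots\omega_{r-2}\,N(b)>p_1\cdots p_d$.
\item
If $\omega_{r-2}=1/2$ and $\nu\ge3q/2$, then
$N(b)>\frac54\nu\,p_1\cdots p_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=(p_1,\ldots,p_d,\nu,\ldots,\nu)$, with $r-1$ copies of $\nu$.
The sum of its entries is less than $b(F)$, whereas $b(G)$ is at most a
sum of $|G|$ entries of $c$ for every $G\subsetneq F$. Hence $b_F$
dominates $c$. Let $D\ge0$ be the corresponding function, and put
$E:=E_0+\ldots+E_{r-2}$ with
$$
E_k(\tau) := \min(\beta_k,\tau)-\min(\nu,\tau)
+2\min(\nu/2,\tau)-2\min(\beta_k/2,\tau).
$$
By~\eqref{eq:log}, the integral of $E_k(\tau)\tau^{-2}$ is
$-\log\omega_k$. For large $\tau$ we have $D(\tau)>0=E(\tau)$.
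Thus~(i) follows once we know $D\ge E$.

Let $\tau\ge\nu/2$. Then $E_k(\tau)=(\nu-\tau)_+-(\beta_k-\tau)_+$.
The set $G=\{i;\ b_i>\tau\}$ meets each block in at most one element, of
exponent one. If $G=F$, then $\beta_0=\ldots=\beta_{r-2}=\nu$ and
$E(\tau)=0$. Otherwise~\eqref{eq:sums} gives
$$
\sum_{i\in F}(b_i-\tau)_+ \ \le \
\sum_{j=1}^d(p_j-\tau)_+ + \sum_{k=0}^{r-2}(\beta_k-\tau)_+ .
$$
Since $D(\tau)\ge\sum(c_j-\tau)_+-\sum(b_i-\tau)_+$, we obtain
$D(\tau)\ge E(\tau)$.

On $[0,\nu/2]$ we have $E_k(\tau)=(2\tau-\beta_k)_+$. Suppose that $D-E$
has a negative minimum on this interval, and let $\tau$ be the largest
point attaining it. Then $\tau<\nu/2$, and the number $j$ of indices
$k\le r-2$ with $\beta_k\le2\tau$ is positive. From $\beta_k>\tau$ we get
$E(\tau)\le j\tau$. Let $n_b$ and $n_c$ be the numbers of entries of $b$
and $c$ that exceed $\tau$. The right derivative of $D-E$ at $\tau$ is
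positive, so $n_b-n_c\ge2j+1$. By domination, $D(\tau)$ is at least the
sum of $(\tau-c_i)_+$ over the $n_b$ largest entries of $c$. Among these,
$n_b-n_c$ are at most $\tau$. They are of the form $p_i$, and their sum
is less than $2\tau$ by~\eqref{eq:pz}. Hence
$D(\tau)\ge(2j-1)\tau\ge E(\tau)$, a contradiction.

In the situation of~(ii), at most $r-2$ blocks have an entry greater than
$\nu/2$. This implies $d\ge2$, since $d=1$ would give $\theta(b)\le0$.
Consider
$$
c' \ = \ (\nu,\ldots,\nu,\ \nu/2,\ \nu/2,\ p_1+p_2,\ p_3,\ldots,p_d)
$$
with $r-2$ copies of $\nu$; it has the same sum as $c$. We claim that for
$G\subsetneq F$ the first $|G|$ entries of $c'$ sum to at least $b(G)$.
For $|G|\le r$ this holds because $b_i\le p_1\le\nu/2$ for
$i\in I_\infty$. For $|G|>r$ it follows from~\eqref{eq:sums}, where we use
$\nu\ge1$ if $\pi(G)<r-1$. So $b_F$ dominates $c'$, and
$$
\frac{N(b)}{p_1\cdots p_d} \ > \
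\frac\nu4\Bigl(\frac1{p_1}+\frac1{p_2}\Bigr) \ = \
\frac\nu4\Bigl(q+2+\frac2q\Bigr) \ \ge \ \frac54\,\nu .
\qedhere
$$
\end{proof}

\begin{remark}
\label{rem:bell}
We express volume ratios as probabilities with respect to the uniform
distribution on a symmetric convex body. Call $g\colon\RR\to\RR_{\ge0}$
\emph{bell-shaped} if it is even and non-increasing on $\RR_{\ge0}$.
By Pr\'ekopa's theorem~\cite{Pr}, marginals of log-concave functions are
log-concave. Hence the volume of the slices of a symmetric convex body
is a bell-shaped function of their height. By Chebyshev's integral
inequality, the mean over $[-R,R]$ of a product of bell-shaped functions
is at least the product of the means. In particular, if $Y$ is a linear
form with $|Y|\le R$ on the body and $g$ is bell-shaped, then
\begin{equation}
\label{eq:bell}
\EE\,g(Y) \ \ge \ \frac1{2R}\int_{-R}^Rg .
\end{equation}
In other words, replacing $Y$ with a uniform variable on $[-R,R]$ does
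not increase the expectation.
\end{remark}

\begin{lemma}
\label{lem:loss}
Assume that $b$ is hollow and that $\varrho:=1-\theta(b)$ is positive.
Then $\varrho\ge\lambda\,\eps^dN(b)$ holds for each of the following
values of $\lambda$:
\begin{enumerate}
\item
$\lambda=1/2$ if $\nu\le3q/2$, and $\lambda=5/(6\nu)$ if $\nu\ge3q/2$;
\item
$\lambda=\omega_k$, if $\mu_k(b)<\nu$, $\omega_k>1/2$ and
$b(I\setminus I_k)>(r-1)\nu$;
\item
$\lambda=\omega_0\cdots\omega_{r-2}$, if $\omega_{r-2}>1/2$ and
$\mu_k(b)=\nu$ for all $k\le r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=\eps\nu$. The kernel of an integral linear surjection
$\RR^F\to\RR^j$ carries the measure obtained by disintegrating Lebesgue
measure. With respect to it, the integral points of the kernel have
covolume at most one.

For~(i) and~(ii), let $I_*$ be a block for which $\mu_*(b)$ is smallest,
and set $\sigma:=\nu-\mu_*(b)$. Let $H\subseteq\RR^F$ be the
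$d$-dimensional subspace on which the other $r$ forms $\mu_k$ have a
common value $\mu$. On $H$ consider the linear forms
$$
\vartheta(x):=x(I)-(r-1)\mu(x), \qquad\qquad \eta(x):=\mu_*(x)-\mu(x).
$$
If $m\in H$ satisfies $\eta(m)\le0$, then $m$ is cotropical and
$\theta(m)=\vartheta(m)$. The map $m\mapsto x:=\vartheta(m)b-m$ is an
automorphism of $H$ of determinant $\pm\varrho$, and
\begin{equation}
\label{eq:eta}
\vartheta(x)=-\varrho\,\vartheta(m), \qquad\qquad
\eta(m)=-\sigma\vartheta(m)-\eta(x).
\end{equation}
Let $B:=\{x\in H;\ |x_i|<\eps b_i \text{ for } i\in F\}$. Then $x\in B$
implies $m_i<(\vartheta(m)+\eps)b_i$. On the full box in $\RR^F$, the $r$
forms defining $H$ are independent and have bell-shaped densities
supported in $[-R,R]$. The integral of the product of these densities is
at least $(2R)^{1-r}$. Therefore
$$
\vol(B) \ \ge \ (2\eps)^dN(b).
$$
On $B$, the coordinates in $I_*$ are independent of the others.

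We prove~(i). Let $B'\subseteq B$ be given by $|\eta(x)|<1$. Suppose that
a non-zero integral $m$ maps into $B'$. After a change of sign we have
$\vartheta(m)\ge0$. Then~\eqref{eq:eta} gives $\eta(m)<1$, hence
$\eta(m)\le0$, contradicting hollowness. By Minkowski's theorem,
$\vol(B')\le2^d\varrho$. It remains to show $\vol(B')\ge\lambda\vol(B)$.
Applying~\eqref{eq:bell} twice, we may replace $\mu$ and $\mu_*$ with
independent uniform variables on $[-R,R]$. These differ by less than one
with probability $1$ if $R\le1/2$, and with probability $(4R-1)/(4R^2)$
otherwise. This is more than $1/2$ for $R\le3/2$ and at least $5/(6R)$
for $R\ge3/2$.

We prove~(ii), where $I_k=I_*$. Write $\vartheta-\eta=L_1-L_2$ with the
independent forms
$$
L_1(x):=x(I\setminus I_*)-(r-2)\mu(x), \qquad\qquad
L_2(x):=\sum_{i\in I_*}(l_i-1)x_i .
$$
Both are non-negative on the non-negative vectors of $H$; for $L_1$ this
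is due to the platonic condition. Applying this to $b\pm x$ gives
$|L_j|\le R_j:=L_j(b)$ on $B$. By assumption $R_1>\nu$. Moreover
$$
R_1=1-\varrho+\sigma+R_2, \qquad\qquad
\sigma+R_2=\nu-b(I_*)\le(1-\omega_k)\nu .
$$
We conclude $R_2<R_1$ and $\omega_kR_1\le1$. So it suffices to prove the
assertion for $\lambda=1/R_1$.

First assume $\sigma\ge\varrho$. Let $B'\subseteq B$ be given by
$|L_1-L_2|<1$. If $m$ maps into $B'$ and $\vartheta(m)\ge0$, then
$\eta(m)\le\vartheta(x)-\eta(x)<1$ by~\eqref{eq:eta}. As before,
$\vol(B')\le2^d\varrho$. The probability $g(y)$ that $|y-L_2|<1$ is a
bell-shaped function with integral $2$. It vanishes for $|y|>R_1$, since
$R_1\ge1+R_2$. Now~\eqref{eq:bell} gives $\vol(B')\ge\vol(B)/R_1$.

Next assume $\sigma<\varrho$ and put $\zeta:=\sigma/\varrho$.
By~\eqref{eq:eta} we have $\eta(m)=Y_1(x)-Y_2(x)$, where
$$
Y_1:=\zeta L_1+(1-\zeta)\mu, \qquad\qquad Y_2:=\zeta L_2+(1-\zeta)\mu_* .
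$$
These forms are independent and bounded by $R_1$, and $Y_2\ne0$.
Apply~\eqref{eq:bell} to $Y_1$ and the density of $Y_2$. It shows that
$Y_1-Y_2$ has density at least $1/(2R_1)$ at zero. Thus the vectors $m$
with $\eta(m)=0$ that map into $B$ form a symmetric convex body of
dimension $d-1\ge1$ and volume at least $\vol(B)/(2R_1\varrho)$.
By hollowness and Minkowski's theorem this volume is at most $2^{d-1}$,
as required.

We prove~(iii). For $k\le r-2$ let $i_k\in I_k$ be the index with
$b_{i_k}=\beta_k$; its exponent is one. Let $F'$ consist of the other $d$
elements of $F$ and set $b':=b_{F'}$. Extend $m'\in\ZZ^{F'}$ to
$m\in\ZZ^F$ by
$$
m_{i_k} \ := \ \max(\mu_{r-1}(m'),\mu_r(m'))-\mu_k(m').
$$
Then $m$ is cotropical, and $\theta(m)$ equals the linear form
$\vartheta(m'):=m'(F')-\sum_{k\le r-2}\mu_k(m')$. We have
$\vartheta(b')=\theta(b)$, so $m'\mapsto x:=\vartheta(m')b'-m'$ has
determinant $\pm\varrho$. Inside the box $|x_i|<\eps b_i$ in $\RR^{F'}$,
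define $B'$ by
$$
|\mu_j(x)-\mu_k(x)| \ < \ \omega_kR
\qquad\text{for } j\in\{r-1,r\},\ k\le r-2 .
$$
If $m'$ maps into $B'$ and $\vartheta(m')\ge0$, then
$\mu_j(b')-\mu_k(b')\le\beta_k$ implies
$m_{i_k}<(\theta(m)+\eps)\beta_k$. Again we conclude
$\vol(B')\le2^d\varrho$.

The box has volume $(2\eps)^dN(b)/\lambda$. We have to show that $B'$ has
probability at least $\lambda^2$. By~\eqref{eq:bell} we may replace
$\mu_{r-1}$ and $\mu_r$ with independent uniform variables on $[-R,R]$.
Given $\mu_0,\ldots,\mu_{r-2}$, the conditions for $j=r-1$ and $j=r$ are
then independent and equally probable. By Jensen's inequality, it
suffices that the conditions for a single $j$ hold with probability at
least $\lambda$. This probability is the mean over $[-R,R]$ of
$\prod_kg_k$, where $g_k(y)$ is the probability of $|y-\mu_k|<\omega_kR$.
Since $|\mu_k|\le(1-\omega_k)R$, the bell-shaped function $g_k$ has mean
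$\omega_k$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hollow}]
Let $b$ be a counterexample with minimal support $F$, and let
$\nu=\max_k\mu_k(b)$. Suppose that some block satisfies $0<\mu_k(b)<\nu$
and $b(I\setminus I_k)\le(r-1)\nu$. Then we multiply the entries of all
other blocks by $\mu_k(b)/\nu$, which does not decrease $\theta(b)$.
So we may assume that there is no such block. After scaling $b$ down, we
may also assume that $\varrho:=1-\theta(b)$ satisfies $0<\varrho<z_d$.
By minimality, \eqref{eq:sums} holds for all $G\subsetneq F$.

If $r=1$ or $\nu=0$, then $|F|=d$ and $b_F$ dominates $(p_1,\ldots,p_d)$.
Every $m\in\ZZ^F$ is cotropical with $\theta(m)=m(F)$. Minkowski's
theorem, applied to the body $|m(F)b_i-m_i|<\eps b_i$, yields
$\varrho\ge\eps^d\prod_Fb_i\ge z_d$, a contradiction.

Now let $r\ge2$ and $\nu>0$. If $\omega_{r-2}=1/2$, we take $\lambda$ from
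Lemma~\ref{lem:loss}~(i). Otherwise either~(iii) applies, or~(ii) applies
with some $k\le r-2$. In every case Lemma~\ref{lem:gain} gives
$\lambda N(b)>p_1\cdots p_d$. Hence $\varrho>z_d$, a contradiction.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:alpha}]
By semicontinuity of log canonical thresholds and Borel's fixed point
theorem, it suffices to consider invariant divisors $0\le D\sim_\QQ-K_X$.
By equivariant resolution, it then suffices to show $A_X(v)\ge z_n\,v(D)$
for invariant valuations $v$.

Choose an invariant $0\le D'\sim_\QQ-K_X$ with $v(D')=0$. Mark so many
points that $v=(he_k,w)$ and that $D$ and $D'$ are supported on the $D_i$.
By Remark~\ref{rem:facts}, the maximum of $ht_k-\bangle{\xi,w}$ on $\Pi$
is $A_X(v)$. Linear programming duality provides $x\ge0$ with $Px=v$ such
that $\sum x_i\varphi_i$ vanishes at a maximal point. Then
\eqref{eq:pairing} shows $\kappa(x)=A_X(v)$ and
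$v(D)=\sum x_i\varphi_i(t,\xi)$, where $(t,\xi)\in\Pi$ corresponds to $D$.

By Carath\'eodory's theorem, $-v=Py$ for some $y\ge0$ supported on
linearly independent columns. The vector $y$ is cotropical with
$\rk(\supp y)\le n$. Moreover $b=x+y$ is a relation with
$\kappa(b)=\kappa(x)+\theta(y)$. Lemma~\ref{lem:hollow} and
Theorem~\ref{thm:hollow}, applied to $y/\kappa(b)$, give
$\theta(y)\le(1-z_n)\kappa(b)$. Hence
$$
A_X(v) \ \ge \ z_n\kappa(b) \ = \ z_n\sum b_i\varphi_i(t,\xi)
\ \ge \ z_n\,v(D).
\qedhere
$$
\end{proof}

\section{Data of rank one}
\label{sec:rankone}

For a positive vector $x$ we write $\Psi(x):=\prod x_i/\min x_i$.
For $1\le s\le f+1$ set
$$
V_{f,s} \ := \ \frac{s^{s-1}u_{f+2-s}^s}{q^{f+1}},
\qquad\text{so that}\qquad
\frac{V_{f,s}}{V_{f,s+1}} \ = \ \frac1{su}\Bigl(\frac{s(u+1)}{s+1}\Bigr)^s
$$
with $u=u_{f+1-s}$. For $s=1$ this ratio is at most one, with equality
only if $u=1$. For $s=2$ it is at least one if $u\ge2$, with equality only
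if $u=2$. For $s\ge3$ it exceeds one. Thus $V_f^*:=\max_sV_{f,s}$ equals
$V_{f,2}=V_f$, except that $V_2^*=9$ for $q=1$. If $u_{f-1}>2$, then only
$s=2$ attains the maximum. For $1\le e\le f$ we define
$$
W(f,e) \ := \ V_f^*\,p_1\cdots p_{f-e} \ = \ V_f^*\,q^{f-e+1}/u_{f-e+1}.
$$
For $j=0$, the next Lemma is a variant of the optimization
in~\cite{AKN,Zo}.

\begin{lemma}
\label{lem:product}
Let $c=(p_{f-e+1},\ldots,p_f,z_f)$, and let $\bar c$ consist of $c$ and
$j\ge0$ copies of a number $\nu$. Assume that $x$ dominates $\bar c$.
If $j>0$, assume also $\nu>p_f$ and $\nu\ge2\min x_i$. Then
$$
\nu^j/\Psi(x) \ \le \ W(f,e).
$$
Suppose in addition that $e=f\ge2$, that $u_{f-1}>2$, that $x$ and
$\bar c$ have the same sum, and that $\nu>2z_{f-1}$ if $j>0$. Then equality
implies that $x$ equals
$(p_1,\ldots,p_{f-1},z_{f-1}/2,z_{f-1}/2,\nu,\ldots,\nu)$ up to order.
\end{lemma}

\begin{proof}
Truncating the largest entries of $x$ at a common level, we achieve that
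$x$ and $\bar c$ have the same sum; this preserves domination. Order
$\bar c$ decreasingly and let $g:=\min x_i$. Denote by $g_l$ the average
of the entries of $\bar c$ from position $l$ on, and choose $l$ with
$g_{l+1}\le g\le g_l$. There is a vector
$$
x' \ = \ (\bar c_1,\ldots,\bar c_{l-1},\,a,\,g,\ldots,g),
\qquad g\le a\le\bar c_l,
$$
with the same sum as $\bar c$. It is dominated by $x$. Hence
$\Psi(x)\ge\Psi(x')$, with equality only if $x=x'$ up to order.

Let $j=0$. As a function of $g\in[g_{l+1},g_l]$, the value $\Psi(x')$ is
strictly log-concave. At an endpoint, $x'$ arises from $c$ by averaging
the last $s$ entries for some $s$, and then
$1/\Psi(x')=V_{f,s}\,p_1\cdots p_{f-e}$. Both assertions follow.

Let $j>0$. Write the entries of $x'$ at the positions of the copies of
$\nu$ as $\nu-y_kg$. Then $0\le y_k\le\nu/g-1$. Set $y:=\sum y_k$.
If $y=0$, deleting these entries gives a vector dominating $c$, and we
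are done. Assume $y>0$. In $\bar c$, the copies of $\nu$ are followed by
$s\ge2$ entries, because $\nu>p_f\ge z_f$. In $x'$ these positions all
carry the value $g$. Replace it with $g(1-y/s)$ and delete the entries
$\nu-y_kg$. The resulting vector $x''$ has the same sum as $c$, is
decreasing, and is entrywise at most $c$ in front of its constant tail.
So it dominates $c$; in particular $y<s$. We have
$$
\frac{\Psi(x')}{\nu^j\,\Psi(x'')} \ = \
\frac{\prod_k(1-y_kg/\nu)}{(1-y/s)^{s-1}} .
$$
Since $\prod(1-y_k/s)\ge1-y/s$, this quotient is at least one as soon as
$$
1-y_kg/\nu \ \ge \ (1-y_k/s)^{s-1}
$$
holds for all $k$. Note that $(1-1/s)^{s-1}\le1/2$. For $y_k\le1$, the
number $1-y_k/2$ lies between the two sides, by $\nu\ge2g$ and convexity.
For $y_k\ge1$, the left side is at least $1/(1+y_k)\ge2^{-y_k}$, and the
right side is at most $2^{-y_k}$ by Bernoulli's inequality. The case
$j=0$, applied to $x''$, now gives the bound.

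If equality holds with $y>0$ under the additional assumptions, then $x''$
is the extremal vector. So $s=2$ and $g(1-y/2)=z_{f-1}/2$. Moreover
$\nu=2g$, and only one $y_k$ is non-zero. Thus $y\le1$ and
$\nu\le2z_{f-1}$, which was excluded.
\end{proof}

\begin{lemma}
\label{lem:tails}
Let $b$ be a normalized extremal relation of an $\eps$-lc datum $P$, with
support $F$, and let $\rk F\le f+1$.
\begin{enumerate}
\item
For $\emptyset\ne S\subseteq F$ and $j:=\pi(F)-\pi(F\setminus S)$ we have
$b(S)\ge z_{f+1+j-|S|}+j\nu$.
\item
If $\nu>0$, then $b(G)\le1-z_{|G|}$ for all $G\subseteq F\cap I_\infty$,
and $2\nu\ge z_{|F\cap I_\infty|}$.
\item
Let $P$ be irredundant and let $K\subseteq F$ contain all blocks, where
$|K|=e+r$. Then $\nu^{r-1}/\Psi(b_K)\le W(f,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hollow} and Theorem~\ref{thm:hollow},
inequality~\eqref{eq:sums} holds for all $G\subsetneq F$. Together with
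$b(F)=1+\pi(F)\nu$ this gives~(i). For~(ii), use in addition
$b(I\setminus I_\infty)\le(r+1)\nu$.

In~(iii), every non-empty $S\subseteq K$ satisfies $1\le|S|-j\le e+1$.
So~(i) shows that $b_K$ dominates the vector $\bar c$ of
Lemma~\ref{lem:product} with $r-1$ copies of $\nu$. Let $r\ge2$. By
irredundancy, each block has an entry at most $\nu/2$. It remains to see
$\nu>p_f$. We have $|F\cap I_\infty|\le f-1$. If this inequality is strict,
then~(ii) gives
\begin{equation}
\label{eq:nu1}
\nu \ \ge \ z_{f-2}/2 \ = \ (1+u_{f-1})z_{f-1}/2 .
\end{equation}
Otherwise each block has just one element, of exponent at least two. The
platonic condition forces $r=2$. Denoting the exponents by $l_0,l_1,l_2$,
we get
\begin{equation}
\label{eq:nu2}
z_{f-1} \ \le \ 1-b(I_\infty) \ = \ (1/l_0+1/l_1+1/l_2-1)\,\nu \ \le \ \nu/2 .
\end{equation}
In both cases $\nu\ge z_{f-1}>p_f$.
\end{proof}

\begin{lemma}
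\label{lem:simplex}
Let $P$ be a datum of rank one, $b$ a relation, and $\iota$ the index in
$\Lambda$ of the lattice spanned by the columns. In the definitions of
$\varphi_i$, $\Phi_k$ and $\square$, replace $1+\bangle{\xi,d_i}$ with
$\gamma_i+\bangle{\xi,d_i}$ for some real numbers $\gamma_i$. If the
constant $\sum b_i\varphi_i$ is at most one, then the resulting volume is
at most $\nu^{r-1}/(\iota\,\Psi(b))$.
\end{lemma}

\begin{proof}
The integral of $\deg$ over $\square$ is the measure, in the coordinates
$(t_0,\xi)$, of
\begin{equation}
\label{eq:Gamma}
\Gamma \ := \ \{(t,\xi)\in\Pi;\ t_k=\Phi_k(\xi)\text{ for all }k\ge2\}.
\end{equation}
This set is covered by the faces $\varphi_{i_2}=\ldots=\varphi_{i_r}=0$ of
$\Pi$, where $i_k\in I_k$. Fix such a face and an index $i\in I_0$.
Let $\bar b$ be the primitive integral relation. The columns other than
$v_i$ have determinant $\pm\iota\,\bar b_i\det(\Lambda)$. Hence the $n$
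functions $\varphi_j$ with $j\ne i,i_2,\ldots,i_r$ are coordinates on the
face, with Jacobian
$\pm\iota\,\bar b_i\det(\Lambda)/(l_{i_2}\cdots l_{i_r})$. They are
non-negative and satisfy $\sum b_j\varphi_j\le1$. So the face contributes
to the volume at most
$$
\frac{b_i}{\bar b_i}\cdot
\frac{l_{i_2}b_{i_2}\cdots l_{i_r}b_{i_r}}{\iota\prod_{j\in I}b_j}.
$$
Now use $b_i/\bar b_i\le\min_jb_j$ and sum over all choices of
$i_2,\ldots,i_r$.
\end{proof}

\begin{proposition}
\label{prop:rankone}
An $\eps$-lc datum $P$ of dimension $n$ and rank one satisfies
$\vol(P)\le V_n^*$. Assume that equality holds, that $n,q$ are as in
Theorem~\ref{thm:degree}, and that $P$ is irredundant with
$\Lambda=\ZZ^{r+n-1}$. Then $r=1$, the columns span $\Lambda$, and the
normalized relation is $(p_1,\ldots,p_{n-1},z_{n-1}/2,z_{n-1}/2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $P$ is irredundant. The bound
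follows from Lemma~\ref{lem:simplex} and Lemma~\ref{lem:tails}~(iii) with
$K=I$ and $e=f=n$.

In the second situation we have $u_{n-1}\ge6$, and equality forces
$\iota=1$. In particular, the exponents are not all even. If $r\ge2$, then
\eqref{eq:nu1} and~\eqref{eq:nu2} therefore give $\nu>2z_{n-1}$. By
Lemma~\ref{lem:product}, the normalized relation consists of the asserted
entries and $r-1$ copies of $\nu$. Suppose $r\ge2$, and let $k\le n-1$ be
the number of $p_i$ with $p_i\ge\nu$. By irredundancy all entries in the
blocks are less than $\nu$. So the entries $p_1,\ldots,p_k,\nu$ belong to
$I_\infty$. Their sum exceeds $1-z_{k+1}$, contradicting
Lemma~\ref{lem:tails}~(ii).
\end{proof}

\section{Combinatorially minimal data}
\label{sec:combmin}

We now split a datum of higher rank into a smaller datum and a part of
rank one. Geometrically, these are the fibre and the base of the rational
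fibration given by an extremal ray of the effective cone.

\begin{construction}
\label{constr:split}
Let $P$ be an irredundant, combinatorially minimal $\eps$-lc datum of
dimension $n$ and rank $\delta\ge2$. The cone of relations has dimension
$\delta$. For a facet of this cone, let $K\subseteq I$ be the set of
coordinates vanishing on it, and let $J:=I\setminus K$. Different facets
have disjoint sets $K$. We have $|K|\ge2$: if $K=\{i\}$, then a point of
$\ker P$ just beyond the facet would express $v_i$ as a positive
combination of the other columns.

The columns $v_i$, $i\in J$, generate a linear subspace as a cone. Let
$\Lambda_J$ be its intersection with $\Lambda$. We obtain an $\eps$-lc
datum $P_J$ of rank $\delta-1$ and dimension $n'=n-e$, with $n',e\ge1$, in
one of two ways.
\begin{enumerate}[label=(\alph*)]
\item
$J\subseteq I_\infty$. We identify $\Lambda_J$ with $\ZZ\times\ZZ^{n'-1}$
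and form two blocks according to the sign of the first coordinate.
Here $|K|=e+r$.
\item
$J$ meets all blocks. After a change of coordinates, the subspace is
$\RR^r\times\RR^{n'-1}\times\{0\}$, and the projection to the last $e$
coordinates maps $\Lambda$ onto $\ZZ^e$. Here $|K|=e+1$.
\end{enumerate}
If there is a facet of type~(a), we choose it and put $s:=0$. Otherwise we
choose a facet whose set $K$ meets as few blocks as possible, and let
$s\ge0$ be minimal such that $K$ meets at most $s+2$ blocks. In both cases
the sets $K$ of all facets have at least $s+2$ elements. Put $f:=n-1-s$.
Then $n'\le f$.

Choose a normalized extremal relation $b$ outside the facet, with support
$F\supseteq K$. Modulo the span of $J$, the columns indexed by $K$ satisfy
only one linear relation up to scaling, namely $b_K$.
\end{construction}

\begin{lemma}
\label{lem:rank}
We have $\rk F\le f+1$. If $\delta\ge3$, then $\rk F\le n-1$.
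\end{lemma}

\begin{proof}
The relation $b$ lies on at least $\delta-1$ facets. If $\nu>0$, this gives
$$
\rk F \ = \ |F|-r+1 \ \le \ n+\delta-(\delta-1)(s+2) \ = \ n+1-(\delta-1)(s+1).
$$
If $\nu=0$, then $F\subseteq I_\infty$, hence $s=0$ and $\rk F=|F|\le n$.
In case of equality, $F$ generates $\{0\}\times\RR^{n-1}$ as a cone. By
minimality, $I$ then consists of $F$ and one element from each block, so
$\delta=2$.
\end{proof}

\begin{proposition}
\label{prop:split}
In Construction~\ref{constr:split}, set $U:=2u_f/q=2/z_{f-1}$ and
$$
C(e,s) \ := \ 1+2\sum_{j=1}^s\frac1{j+1}\binom{e-1}j\binom ej .
$$
Then we have
$$
\vol(P) \ \le \ \binom ne\,C(e,s)\,U^s\,W(f,e-s)\,\vol(P_J).
$$
If $s=0$, $e=1$ and $\delta\ge3$, this also holds with $n-2$ in place of $f$.
\end{proposition}

\begin{proof}
In type~(a), project $\square$ to the dual of the span of $J$. The image
lies in the polytope given by $\varphi_i\ge0$ for $i\in J$. On each fibre,
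$\sum_Kb_i\varphi_i=1-\sum_Jb_i\varphi_i$ is at most one. Apply
Lemma~\ref{lem:simplex} to the datum formed by the columns $v_i$, $i\in K$,
in $\Lambda/\Lambda_J$. Fubini's theorem gives
$\vol(P)\le\binom ne\vol(P_J)\,\nu^{r-1}/\Psi(b_K)$, and we conclude by
Lemma~\ref{lem:tails}~(iii).

Consider type~(b). Number the blocks so that those met by $K$ come first,
in decreasing order of their largest exponent in $K$. By the platonic
condition, $l_i\le2$ holds on $K\cap I_2$, and $l_i=1$ on $K\cap I_k$ for
$k\ge3$. Write $\xi=(\xi',\xi'')$ and $d_i=(d_i',d_i'')$ with
$d_i''\in\ZZ^e$. Any $e$ of the vectors $d_i''$, $i\in K$, are linearly
independent. Objects belonging to $P_J$ get an index $J$.

We cover the set $\Gamma$ of~\eqref{eq:Gamma} by pieces. Choose a set
$S\subseteq\{2,\ldots,s+1\}$ with $j$ elements, and $i_k\in K\cap I_k$ for
$k\in S$. The corresponding piece is given by $\varphi_{i_k}=0$ for
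$k\in S$, and $t_k=\Phi^J_k(\xi')$ for the other $k\ge2$. Let
$K':=K\setminus\{i_k;\ k\in S\}$, and let $i_*\in K'$ have minimal $b_i$.
For fixed $(t_0,\xi')$, the affine map
$$
\xi'' \ \mapsto \ \bigl((t_k)_{k\in S},\ (\varphi_i)_{i\in K'\setminus\{i_*\}}\bigr)
$$
has determinant $\pm\det(d_i'';\ i\in K\setminus\{i_*\})/\prod_Sl_{i_k}$,
whose numerator is a non-zero integer. The $\varphi_i$ range over a subset
of the simplex $\sum b_i\varphi_i\le1$. The $j+2$ numbers
$\Phi_k^J(\xi')-t_k$ with $k\in\{0,1\}\cup S$ are non-negative and sum to
$\deg_J(\xi')$. So the piece has measure at most
\begin{equation}
\label{eq:piece}
\frac{\prod_Sl_{i_k}}{(e-j)!\,\Psi(b_{K'})}
\int_{\square_J}\frac{\deg_J(\xi')^{j+1}}{(j+1)!}\,d\xi' .
\end{equation}

We claim $\deg_J\le U$. Take a normalized extremal relation $b'$ of $P_J$
with $\nu(b')>0$. By Lemma~\ref{lem:tails}~(ii), we have
$2\nu(b')\ge z_{n'-1}\ge z_{f-1}$. At the point of $\Pi_J$ over $\xi'$ with
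$t_k=\Phi_k^J(\xi')$ for all $k\ge1$, we get
$1=\sum b_i'\varphi_i\ge\nu(b')\deg_J(\xi')$. The claim follows.

Next we claim $1/\Psi(b_{K'})\le U^{s-j}W(f,e-s)$. Remove from $K'$ one
element of each block $I_k$ with $k\in\{2,\ldots,s+1\}\setminus S$. The
remaining set $K''$ has $e-s+1\ge2$ elements and satisfies
$\pi(F\setminus K'')=\pi(F)$. Lemmas~\ref{lem:tails}~(i)
and~\ref{lem:product} yield $1/\Psi(b_{K''})\le W(f,e-s)$. Again by
Lemma~\ref{lem:tails}~(i), any two entries of $b_F$ sum to at least
$z_{f-1}$. So putting back one element multiplies $\Psi$ by at least $1/U$.
This proves the claim.

Finally, for fixed $j\ge1$, the sum of $\prod_Sl_{i_k}$ over all choices is
at most $2\binom{e-1}j$, because $K$ meets $I_0$ and $I_1$. Multiplying
\eqref{eq:piece} by $n!\det(\Lambda)=n!\det(\Lambda_J)$ and summing gives
the assertion. For $s=0$ we have used no property of $f$ other than
$\rk F\le f+1$, so the supplement follows from Lemma~\ref{lem:rank}.
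\end{proof}

\begin{proposition}
\label{prop:all}
Put $\gamma_n:=1$, except that $\gamma_2:=9/8$ and $\gamma_3:=2$ if $q=1$.
Every $\eps$-lc datum $P$ of dimension $n$ satisfies
$\vol(P)\le\gamma_nV_n$. If $n,q$ are as in Theorem~\ref{thm:degree} and
$P$ is as in Construction~\ref{constr:split}, then $\vol(P)<V_n$.
\end{proposition}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:reduce} and
Proposition~\ref{prop:rankone}, we only have to consider the situation of
Construction~\ref{constr:split}, where $n\ge2$. For $n=2$,
Proposition~\ref{prop:split} gives $\vol(P)\le8\le V_2$. For $(n,q)=(3,1)$
and $(e,s)=(1,0),(2,0),(2,1)$ it gives the bounds $243/2$, $54$ and $72$,
all below $2V_3=144$.

From now on $u_{n-1}\ge6$ holds. Proposition~\ref{prop:split} shows that
$\vol(P)/V_n$ is at most
$$
Q \ := \ 2\,\gamma_{n'}\,\frac{V_f^*}{V_f}\,\binom ne\,C(e,s)\,
\frac{u_{n'}\,u_f^2\,(2u_f)^s}{u_n^2}.
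$$

\smallbreak
\emph{Case $s=0$.} Here $Q=2\gamma_{n'}\binom ne u_{n'}/(u_{n-1}+1)^2$.
For $n=3$ this is at most $36/49$. For $n\ge5$ it is at most
$4\binom ne/u_{n-1}<1$. For $n=4$ it is at most $27/49$ if $e\ge2$, and at
most $48\gamma_3/49$ if $e=1$. This leaves $(n,q,e)=(4,1,1)$. If $\delta=2$,
then $\vol(P_J)\le72$ by Proposition~\ref{prop:rankone}, and
$$
\vol(P) \ \le \ 4\cdot W(3,1)\cdot72 \ = \ 3456 \ < \ 3528 .
$$
If $\delta\ge3$, then $\vol(P)\le4\cdot W(2,1)\cdot144=2592$.

\smallbreak
\emph{Case $s\ge1$.} For $n=3$ we have $(e,s)=(2,1)$ and
$Q=36u_1^4/u_3^2<36/49$. For $n=4$ there are three possibilities:
$$
\begin{array}{c|ccc}
(e,s) & (2,1) & (3,1) & (3,2) \\
\hline
C(e,s) & 3 & 7 & 9 \\
Q\,u_4^2/u_2^4\ \le & 92 & 63 & 18
\end{array}
$$
As $u_4\ge\frac{21}2u_2^2$, each of them has $Q<1$. Let $n\ge5$. From
$2u_fu_k^3\le u_{k+1}^3$ for $k\ge f$, we get
$u_f^3(2u_f)^s\le2u_{n-2}^4$. Therefore
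$$
Q \ \le \ 9\binom ne C(e,s)/(u_{n-2}+1)^4 .
$$
For $n=5$ we have $\binom neC(e,s)\le135$ and $(u_3+1)^4\ge2401$.
For $n\ge6$ we have $\binom neC(e,s)\le8^n$ and
$9\cdot8^n<(u_{n-2}+1)^4$. Again $Q<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The inequality follows from Remark~\ref{rem:facts} and
Proposition~\ref{prop:all}. Assume equality, and apply
Lemma~\ref{lem:reduce} to the datum of $X$ as long as possible. The
lattice remains the standard one, and no step changes the volume.
By Propositions~\ref{prop:all} and~\ref{prop:rankone}, we end up with $r=1$
and with $n+1$ columns that span $\ZZ^n$ and satisfy the relation with
coefficients
$$
1,\quad 1,\quad \frac{2u_n}{1+u_1},\quad\ldots,\quad\frac{2u_n}{1+u_{n-1}}.
$$
This is a datum of the asserted weighted projective space $Z$.

Deleting a column without changing the volume changes neither $\square$
nor the functions $\Phi_k$ on $\square$, as $\deg$ is positive on the
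interior. Deleting a block alters the divisors in
Remark~\ref{rem:facts}~(i) by principal divisors depending linearly on
$\xi$. So $X$ and $Z$ have isomorphic anticanonical rings, and $X\cong Z$.
Conversely, $Z$ attains the bound by Proposition~\ref{prop:examples} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
The variety $X$ is of Fano type. By~\cite{BCHM} it has an anticanonical
model $X\dasharrow X'$. This is an equivariant birational contraction onto
a Fano variety of degree $\vol(-K_X)$. Consider, on a common resolution,
the pullback of $-K_{X'}$ minus the pullback of $-(K_X+\Delta)$. This
divisor is anti-nef over $X'$ and has effective push-forward to $X'$.
By the negativity lemma it is effective. Hence $X'$ is $1/q$-lc, and
Theorem~\ref{thm:degree} applies.
\end{proof}

\section{Extremal varieties and open problems}
\label{sec:extremal}

The extremal varieties are the known toric ones~\cite{Am,AKN,Zo}. We
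include the short verification, which completes the proofs of
Theorems~\ref{thm:degree} and~\ref{thm:alpha}.

\begin{proposition}
\label{prop:examples}
The weighted projective space of Theorem~\ref{thm:degree} is $1/q$-lc of
degree $V_n$. For $q=1$, the space
$\PP\bigl(1,\frac{u_{n+1}}{1+u_1},\ldots,\frac{u_{n+1}}{1+u_n}\bigr)$ is
canonical with $\alpha$-invariant $1/u_{n+1}$.
\end{proposition}

\begin{proof}
Both weight systems are well-formed. Let $j\in\{2,1\}$ be the number of
weights listed as $1$, and let $k:=n+1-j$. The weights sum to $M=j/z_k$.
Dividing them by $M$ gives the vector $b$ with entries $p_1,\ldots,p_k$ and
$j$ times $1/M$. A toric valuation $-\sum m_iv_i$ of log discrepancy less
than $\eps$ satisfies $m_i<(\theta+\eps)b_i$, where $\theta=\sum m_i$.
Adding a multiple of the weight vector to $m$, we achieve $0\le\theta<M$.
By integrality, $m_i\le\theta p_i$ holds for $i\le k$, and $m_i\le0$ for
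the other $i$. Summing gives $\theta\le\theta(1-z_k)$. Hence $\theta=0$ and
$m=0$. So both spaces are $\eps$-lc.

The first space has degree $M/(p_1\cdots p_{n-1})=V_n$. On the second, $M$
times the coordinate divisor of weight one is anticanonical. So
$\alpha\le1/M=1/u_{n+1}$, and the reverse inequality was proved in
Section~\ref{sec:lattice}.
\end{proof}

\begin{remark}
For $q=1$, the space
$\PP\bigl(1,1,\frac{u_n}{1+u_1},\ldots,\frac{u_n}{1+u_{n-1}}\bigr)$ is
terminal~\cite{Ka2} and has degree greater than $u_n^2$. Thus
Theorem~\ref{thm:degree} determines the largest degree of a
\emph{terminal} Fano variety of complexity one and dimension $n\ge4$ up
to a factor less than two. We do not determine the exact value.
\end{remark}

\begin{remark}
Ambro's prediction also concerns pairs. For $q\ge2$ its extremal examples
have a non-trivial boundary, and we do not claim that
Theorem~\ref{thm:alpha} is optimal then. An extension to pairs would
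require a substitute for Lemma~\ref{lem:loss}~(iii), because a boundary
destroys the linearity of $\theta(m)$ used there. Likewise, the exact
cancellation between Lemmas~\ref{lem:gain} and~\ref{lem:loss} depends on
the relations of the Cox ring being trinomials. We make no assertion
about higher complexity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems},
Int. Math. Res. Not. 2016, no.~14, 4418--4448.

\bibitem{Av}
G.~Averkov, \emph{On the size of lattice simplices with a single interior
lattice point}, SIAM J. Discrete Math. 26 (2012), 515--526.

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann, B.~Nill, \emph{Largest integral simplices with
one interior integral point: solution of Hensley's conjecture and related
results}, Adv. Math. 274 (2015), 118--166.

\bibitem{BKN}
G.~Balletti, A.~M.~Kasprzyk, B.~Nill, \emph{On the maximum dual volume of a
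canonical Fano polytope}, Forum Math. Sigma 10 (2022), e109.

\bibitem{BeHaHuNi}
B.~Bechtold, J.~Hausen, E.~Huggenberger, M.~Nicolussi, \emph{On terminal Fano
3-folds with 2-torus action}, Int. Math. Res. Not. 2016, no.~5, 1563--1602.

\bibitem{BDY}
P.~Bie, P.~Du, Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical
volumes}, arXiv:2610.10537.

\bibitem{BY}
P.~Bie, Z.~Yu, \emph{Sharp anticanonical volume bounds for Gorenstein Fano
fourfold of Picard number one}, arXiv:2610.09419.

\bibitem{Bi}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano
varieties}, Ann. of Math. 193 (2021), 347--405.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010),
405--468.

\bibitem{HaSu}
J.~Hausen, H.~S\"u{\ss}, \emph{The Cox ring of an algebraic variety with torus
action}, Adv. Math. 225 (2010), 977--1012.

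\bibitem{He}
E.~Herppich, \emph{On Fano varieties with torus action of complexity one},
arXiv:1111.4111.

\bibitem{Ji}
C.~Jiang, \emph{Bounding the volumes of singular weak log del Pezzo surfaces},
Internat. J. Math. 24 (2013), 1350110.

\bibitem{JZZ}
C.~Jiang, T.~Zhang, Y.~Zou, \emph{A canonical Fano threefold has degree
$\le72$}, arXiv:2510.06856.

\bibitem{Ka}
A.~M.~Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math. 62
(2010), 1293--1309.

\bibitem{Ka2}
A.~M.~Kasprzyk, \emph{Classifying terminal weighted projective space},
arXiv:1304.3029.

\bibitem{Ni}
M.~Nicolussi, \emph{On terminal Fano 3-folds with a 2-torus action, part II},
arXiv preprint, 2018.

\bibitem{PeSu}
L.~Petersen, H.~S\"u{\ss}, \emph{Torus invariant divisors}, Israel J. Math. 182
(2011), 481--504.

\bibitem{Pr}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci.
Math. (Szeged) 34 (1973), 335--343.

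\bibitem{So}
K.~Soundararajan, \emph{Approximating 1 from below using $n$ Egyptian
fractions}, arXiv:math/0502247.

\bibitem{Ti}
D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

\bibitem{Zh}
Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine
Angew. Math. 590 (2006), 131--142.

\bibitem{Zo}
Y.~Zou, \emph{Optimal upper bounds for anti-canonical volumes of singular
toric Fano varieties}, arXiv:2407.19870.

\end{thebibliography}

\end{document}
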